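\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ord}{\mathrm{ord}\,}
\newcommand{\ac}{\mathrm{ac}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\para}[1]{\vspace{0.5cm}\noindent\textbf{(#1)}}
\newcommand{\head}[1]{\vspace{0.2cm}\noindent\textbf{#1.}}
\newcommand{\minor}[1]{\vspace{0.2cm}\noindent\textsl{#1.}}

\begin{document}

\title{\textbf{The smallest poles of Igusa's zeta function\\ and the dual variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an absolutely irreducible polynomial in $n$ variables over a
$p$-adic field, and let $\rho$ be the dimension of the dual variety of
$f^{-1}\{0\}$. We prove that Igusa's zeta function of $f$ has no pole with real
part less than $-(\rho+2)/2$, whatever the number of variables, the degree, the
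singularities and the residue characteristic. For polynomials this implies the
bound $-n/2$ of Segers. We first partition the solutions of a congruence into
cosets of large lattices. We then deduce the bound for the poles, and we
determine the exact rate of $p$-divisibility of the additive character sums
over the solutions.
\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Throughout, $K$ is a finite extension of
$\mathbb{Q}_p$, with valuation ring $R$, maximal ideal $P=\pi R$ and a residue
field of $q$ elements. We normalize the valuation by $\ord \pi=1$ and put
$|z|=q^{-\ord z}$, $\ac z=z\pi^{-\ord z}$ and $e=\ord p$. The absolute value is
extended to an algebraic closure $\Kb$. We fix an additive character $\Psi$ of
$K$ which is trivial on $R$ and not on $P^{-1}$.

\para{1.2} Let $f\in K[x_1,\ldots,x_n]$ be non-constant, let $X\subset K^n$ be
open and compact and let $\chi$ be a character of $R^\times$. Igusa's zeta
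function is the meromorphic continuation of
\[
Z_{f,\chi}(s)=\int_X\chi(\ac f(x))\,|f(x)|^s\,|dx|,\qquad \mathrm{Re}(s)>0,
\]
where the Haar measure $|dx|$ gives $R^n$ measure one. It is a rational function
of $t=q^{-s}$ whose denominator is a product of factors $1-q^{-\nu}t^N$ with
$\nu,N\in\mathbb{Z}_{>0}$, see \cite{Igusa}. For $f\in R[x]$ and $i\geq0$ we
put
\[
X_i=\{x\in R^n\mid f(x)\in P^i\},\qquad
S_i(\ell)=\sum_{x\in X_i \bmod P^i}\Psi\bigl(\ell(x)/\pi^i\bigr),
\]
where $\ell\in R[x]$ has degree at most one. Thus $M_i=S_i(0)$ is the number of
solutions of $f\equiv0$ modulo $P^i$.

\para{1.3} The largest poles of the zeta function govern the size of the $M_i$,
and the smallest poles govern their divisibility by $p$. Segers
\cite{Segers1} established the second connection and found all possible real
parts of poles below $-1/2$ for $n=2$ and below $-1$ for $n=3$. In
\cite{Segers2} he proved that for $n\geq2$ no pole has real part less than
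$-n/2$. Divisibility theorems of the same strength for congruences are due to
Marshall and Ramage \cite{MR} and to Katz \cite{Katz}.

Quadratic forms show that $-n/2$ cannot be improved as a function of $n$. For
many classical polynomials it is nevertheless very far from the truth. The
determinant of a $k\times k$ matrix has $n=k^2$, and its smallest pole is $-k$.
The monodromy conjecture \cite[(2.3)]{Denef} would locate the poles by means of
the singularities of $f$ (see \cite{BSZ} for recent progress), but these can be
extremely complicated. We show that the smallest pole is controlled by a number
which is read off at one general \textsl{non-singular} point of each component
of $f^{-1}\{0\}$.

\para{1.4} Write $f=\prod_j f_j^{N_j}$, with the $f_j\in\Kb[x]$ irreducible and
pairwise non-proportional. The tangent hyperplanes at the non-singular points
of $f_j^{-1}\{0\}$ form a dense subset of its dual variety. Let $\rho_j$ be the
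dimension of this variety. Equivalently, $\rho_j$ is the rank of the Hessian of
$f_j$ on the tangent space at a general point of $f_j^{-1}\{0\}$. Put
\[
\kappa=\kappa(f)=\max_j\frac{\rho_j+2}{2N_j}.
\]
Our main results are the following.

\head{Theorem A} \textsl{Every pole of $Z_{f,\chi}(s)$ has real part at least
$-\kappa$.}

\head{Theorem B} \textsl{Suppose that $f\in R[x]$ is not zero modulo $P$, and
put $a=2n+en(n-1)$. Then, for all $i$ and $\ell$, the sum $S_i(\ell)$ is the
product of $q^{\lceil(n-\kappa)i-a\rceil}$ and an algebraic integer. In
particular this holds for $M_i$.}

\vspace{0.2cm}\noindent The constant $a$ does not depend on $f$, not even on its
degree. Moreover, the slope $n-\kappa$ is the right one for each individual
polynomial. Let $v_q$ be the $p$-adic valuation of $\mathbb{Q}(\mu_{p^\infty})$
with $v_q(q)=1$.

\head{Theorem C} \textsl{In the situation of Theorem B, suppose that for some
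$j$ with $(\rho_j+2)/(2N_j)=\kappa$ the zeros of $f_j$ in $R^n$ are Zariski
dense in $f_j^{-1}\{0\}$. Then}
\[
\liminf_{i\to\infty}\ \frac1i\,\min_\ell\, v_q\bigl(S_i(\ell)\bigr)=n-\kappa .
\]

\vspace{0.2cm}\noindent The bound of Theorem A is attained by quadratic forms,
determinants and Pfaffians. For the discriminant of forms of degree $d$ in $k$
variables it equals $-(k+1)/2$ for every $d$, whereas
$-n/2=-\frac12\binom{d+k-1}{k-1}$. Applied to the graph of $f$, Theorem B shows
that $n$ may be replaced in Segers' bound by the generic rank of the Hessian
matrix of $f$, apart from poles with real part $-1$. These consequences are in
section 4. Complete intersections are treated in the appendix.

\minor{Remark} If the dual variety is as large as possible, our results give
$-n/2$ again and nothing better. We do not prove the monodromy conjecture, and
we do not address the expectation in \cite[(1.4)]{Segers1} on the poles between
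$-n/2$ and $-(n-1)/2$.

\para{1.5} Near a general point of a reduced hypersurface, $X_i$ contains boxes
with one side of length about $q^{-i}$, with $\rho$ sides of length about
$q^{-i/2}$ and with the other sides of bounded length. We prove that boxes of
the same volume exist through \textsl{every} point of $X_i$, and that they can
be chosen to form a partition. The obstructions to the existence of a box
through $x$ are the invariants of the Taylor expansion at $x$. They are
polynomials in $x$, so their divisibility by powers of $f$ can be tested at a
general point. The partition comes from convexity in the space of norms on
$K^n$. No resolution of singularities enters the proof of Theorem B, and nothing
is assumed about good reduction.

Several ingredients have a history. The prototype of Proposition 2.2 is the
theorem of B.~Segre \cite{Segre} that a form with a small dual variety divides
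its Hessian to a high power. Lemma 2.3 is a form of the non-archimedean
Kempf--Ness theorem of Burnol \cite{Burnol}. Making a choice canonical by
optimizing in a building is the idea of Kempf \cite{Kempf} and Rousseau. The
passage from divisibility to poles is the strategy of \cite{Segers2}. The
Hessian matrix has also been used to bound the poles from the other side, see
\cite{Nguyen}.

\section{The tools for our divisibility results}

\noindent\textbf{(2.1)} Let $Y\subset\Kb^n$ be an irreducible variety of
codimension $c$. Its Gauss map sends a non-singular point to the embedded
tangent space at that point. Let $\rho$ be the dimension of the image. In
characteristic zero the closure of a general fibre of the Gauss map is an affine
subspace \cite[Theorem I.2.3]{Zak}.

Hence a general point $x^0\in Y$ is the origin of affine coordinates
\[
y=(y_1,\ldots,y_c),\qquad z=(z_1,\ldots,z_\rho),\qquad
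w=(w_1,\ldots,w_{n-c-\rho})
\]
such that $Y$ contains the subspace $y=z=0$ and has tangent space $y=0$ at the
points of this subspace near $x^0$. If a polynomial $h$ vanishes on $Y$, then
$h$ and all $\partial h/\partial z_l$ vanish on this subspace. Therefore
\begin{equation}\label{eq:ideal}
h\in(y_1,\ldots,y_c)+(z_1,\ldots,z_\rho)^2 .
\end{equation}

\para{2.2} Let $f\in R[x]$ have degree $d\geq1$ and be non-zero modulo $P$.
Write
\[
f(x+u)=f(x)+T_1(x;u)+\cdots+T_d(x;u),
\]
with $T_k$ homogeneous of degree $k$ in $u=(u_1,\ldots,u_n)$. Let $W_k$ be the
space of forms of degree $k$ in $u$, considered over $\mathbb{Z}$, and put
\[
V=W_1^{\oplus n}\oplus W_1\oplus W_2\oplus\cdots\oplus W_d .
\]
An $n\times n$ matrix $g$ acts on $V$ by the substitution $v\mapsto v\circ g$.
We attach to $f$ the vector
\[
T(x)=\bigl(u_1,\ldots,u_n;\ T_1(x;u),\ldots,T_d(x;u)\bigr)\in V(R[x]).
\]

By an \textsl{invariant} we mean a non-constant $\SL_n$-invariant polynomial
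$I\in\mathbb{Z}[V]$ which is homogeneous of some degree $m_0$ on the summand
$W_1^{\oplus n}$ and of some degree $m_k$ on each further summand $W_k$. We put
\[
m=m_1+\cdots+m_d,\qquad \omega=\frac1n\Bigl(m_0+\sum_{k=1}^d km_k\Bigr).
\]
Then $\omega$ is a positive integer and $I(v\circ g)=(\det g)^\omega I(v)$ for
every matrix $g$.

\head{Proposition} \textsl{Let $I$ be an invariant with $m>\kappa\omega$, and
put $J(x)=I(T(x))\in R[x]$. Then $|J(x)|\leq|f(x)|^{m-\kappa\omega}$ for all
$x\in R^n$.}

\minor{Proof} We may assume that $J\neq0$. Take a general point $x^0$ of
$f_j^{-1}\{0\}$ and coordinates as in (2.1), with $c=1$. Let $\tau$ be an
indeterminate, and let $g_\tau$ be the linear map which multiplies the
directions of $y$, $z$ and $w$ by $\tau^2$, $\tau$ and $1$ respectively. Its
determinant is $\tau^{\rho_j+2}$.

Let $b\in\Kb^n$. By (\ref{eq:ideal}), the polynomial
$f_j(x^0+\tau^2b+g_\tau u)$ is divisible by $\tau^2$ in $\Kb[\tau,u]$. So every
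$T_k(x^0+\tau^2b;g_\tau u)$ is divisible by $\tau^{2N_j}$, and
\[
\tau^{(\rho_j+2)\omega}J(x^0+\tau^2b)=I\bigl(T(x^0+\tau^2b)\circ g_\tau\bigr)
\]
is divisible by $\tau^{2N_jm}$. Since $b$ is arbitrary, the multiplicity of $J$
at $x^0$ is at least
\[
N_jm-\frac{\rho_j+2}{2}\,\omega\ \geq\ N_j(m-\kappa\omega).
\]
Since $x^0$ is general, this multiplicity is the exponent of $f_j$ in $J$.

Write $m-\kappa\omega=A/B$ with $A,B\in\mathbb{Z}_{>0}$. We have shown that
$f^A$ divides $J^B$ in $\Kb[x]$, and hence in $K[x]$. By Gauss' lemma the
quotient lies in $R[x]$, which gives the inequality. $\qquad\Box$

\para{2.3} For $v\in V(\Kb)$, let $\|v\|$ be the largest absolute value of a
coefficient of $v$. We will use two facts about a vector $\bar v\in V(F)$,
where $F$ is an algebraically closed field of any characteristic.

(i) If $0$ is in the closure of the $\SL_n(F)$-orbit of $\bar v$, there are
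$\bar h\in\SL_n(F)$ and a diagonal one-parameter subgroup $\lambda$ of $\SL_n$
such that all monomials occurring in $\bar v\circ\bar h$ have positive weight
for $\lambda$. This is the Hilbert--Mumford criterion, see \cite{Kempf}.

(ii) Otherwise there is an invariant $I\in\mathbb{Z}[V]$ with $I(\bar v)\neq0$.
This follows from \cite[Theorem 1]{Seshadri} by taking a multihomogeneous
component.

\head{Lemma} \textsl{Let $v\in V(\Kb)$ satisfy $|I(v)|\leq1$ for all invariants
$I$. Then}
\[
\inf\{\|v\circ h\|\mid h\in\SL_n(\Kb)\}\leq1 .
\]

\minor{Proof} Suppose that the infimum $\mu$ is larger than one, and choose
$h_k$ with $\|v\circ h_k\|\to\mu$. Fix a non-principal ultrafilter on
$\mathbb{N}$. Let $\Omega$ be the ring of bounded sequences in $\Kb$ modulo the
sequences which tend to zero along the ultrafilter. With $|(a_k)|=\lim|a_k|$,
this is an algebraically closed valued extension of $\Kb$. Let $F$ be its
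residue field.

The vector $v'=(v\circ h_k)_k\in V(\Omega)$ has norm $\mu$ and has the same
invariants as $v$. An element $h$ of $\SL_n(\Omega)$ is a product of elementary
matrices, so it is represented by a bounded sequence in $\SL_n(\Kb)$. Hence
$\|v'\circ h\|\geq\mu$.

Divide $v'$ by a coefficient of absolute value $\mu$ and let $\bar v\in V(F)$ be
the reduction. In case (i), lift $\bar h$ to an integral matrix
$h\in\SL_n(\Omega)$. All coefficients of $v'\circ h$ have absolute value at most
$\mu$, with strict inequality for those of weight at most zero. So
$\|v'\circ h\lambda(\tau)\|<\mu$ if $|\tau|$ is slightly less than one, which is
impossible. In case (ii) we obtain $|I(v)|=|I(v')|=\mu^{\deg I}>1$, contrary to
the hypothesis. $\qquad\Box$

\para{2.4} Let $K'\subset\Kb$ be a finite extension of $K$, and let
$\mathcal{N}(K')$ be the set of ultrametric norms on $K'^n$. The maximum norm is
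denoted by $\alpha_0$. Every $\alpha\in\mathcal{N}(K')$ is diagonal in some
basis $b_1,\ldots,b_n$, which means that
\begin{equation}\label{eq:diag}
\alpha\Bigl(\sum u_lb_l\Bigr)=\max_l\frac{|u_l|}{r_l}
\end{equation}
for real numbers $r_l>0$. Any two norms are diagonal in a common basis
\cite{GI}. If their radii are $r_l$ and $r'_l$, their distance is defined as
$\bigl(\sum_l\log_q^2(r_l/r'_l)\bigr)^{1/2}$.

This makes $\mathcal{N}(K')$ the extended Bruhat--Tits building of
$\mathrm{GL}_n(K')$ \cite{BT}. It is a complete CAT(0) space, and its geodesics
are obtained by interpolating the $\log r_l$ linearly. In such a space the
distance to a point is a convex function, and a non-empty closed convex set has
exactly one element closest to a given point \cite[II.2]{BH}.

Formula (\ref{eq:diag}) extends $\alpha$ to $\Kb^n$. The extension does not
depend on the basis, because it is the largest ultrametric norm on $\Kb^n$ which
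is at most $\alpha$ on $K'^n$. Let $B_\alpha\subset\Kb^n$ be its closed unit
ball. For a non-zero polynomial $h$ with
$h(\sum u_lb_l)=\sum_\mu c_\mu u^\mu$, we put
\begin{eqnarray*}
\|h\|_\alpha & = & \sup_{u\in B_\alpha}|h(u)|\ =\ \max_\mu|c_\mu|r^\mu,\\
\vol(\alpha) & = & \sup_{v_1,\ldots,v_n\in B_\alpha}|\det(v_1,\ldots,v_n)|
\ =\ |\det(b_1,\ldots,b_n)|\,r_1\cdots r_n .
\end{eqnarray*}
The right hand sides show that $\log\|h\|_\alpha$ is a continuous convex
function of $\alpha$, and that $\log\vol(\alpha)$ is continuous and affine
along geodesics. For fixed $u$, the value $\alpha(u)$ is also continuous in
$\alpha$.

\para{2.5} A Galois invariant norm need not come from $K$ if $K'/K$ is wildly
ramified. The loss is bounded by a lemma of Ax \cite{Ax}: if $\xi\in\Kb$
satisfies $|\sigma\xi-\xi|\leq\delta$ for all $\sigma\in\mathrm{Gal}(\Kb/K)$,
then there is a $\xi'\in K$ with $|\xi-\xi'|\leq|p|^{-p/(p-1)^2}\delta$. Note
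that $|p|^{-p/(p-1)^2}\leq q^{2e}$.

\head{Lemma} \textsl{Let $K'/K$ be a finite Galois extension and let
$\beta\in\mathcal{N}(K')$ be Galois invariant. Then there is an
$\alpha\in\mathcal{N}(K)$ with $B_\alpha\subset B_\beta$ and
$\vol(\alpha)\geq q^{-en(n-1)}\vol(\beta)$.}

\minor{Proof} Say that a vector has type $l$ if its $l$-th coordinate is one
and all later coordinates are zero. Let $b_l\in K'^n$ have minimal norm
$\delta_l=\beta(b_l)$ among the vectors of type $l$. The minimality implies that
$\beta$ is diagonal in the basis $b_1,\ldots,b_n$. So
$\vol(\beta)=(\delta_1\cdots\delta_n)^{-1}$, and $\beta(v)\geq|v_k|\delta_k$ for
every $v\in\Kb^n$ whose coordinates after the $k$-th are zero.

Let $k<l$. Suppose that $v\in\Kb^n$ has type $l$, that $v_{k+1},\ldots,v_n\in K$
and that $\beta(v)\leq D$. For $\sigma\in\mathrm{Gal}(\Kb/K)$ we have
$\beta(\sigma v-v)\leq D$, and hence $|\sigma v_k-v_k|\leq D/\delta_k$. Take
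$\xi'\in K$ with $|v_k-\xi'|\leq q^{2e}D/\delta_k$. Then $v-(v_k-\xi')b_k$ has
type $l$, its coordinates from the $k$-th on are in $K$, and its norm is at most
$q^{2e}D$.

Starting from $b_l$ and doing this for $k=l-1,\ldots,1$, we obtain a vector
$b'_l\in K^n$ of type $l$ with $\beta(b'_l)\leq q^{2e(l-1)}\delta_l$. The norm
$\alpha$ which is diagonal in $b'_1,\ldots,b'_n$ and satisfies
$\alpha(b'_l)=\beta(b'_l)$ has the two required properties. $\qquad\Box$

\section{The divisibility results}

In this section $f\in R[x]$ is non-constant and non-zero modulo $P$, and
$a=2n+en(n-1)$.

\subsection{A partition into cosets of lattices}

\noindent\textbf{(3.1.1) Theorem.} \textsl{For every $i\geq0$, the set $X_i$ is
a finite disjoint union of cosets $x+L$ of $R$-lattices $L\subset R^n$ such
that}

\textsl{(a) $L$ has measure at least $q^{-\kappa i-a}$, and}

\textsl{(b) if $b_1,\ldots,b_n$ is a basis of $L$, then all coefficients of the
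polynomial $f(x+\sum u_lb_l)$ are in $P^i$.}

\minor{Proof} For $x\in X_i$, a finite extension $K'$ of $K$ and a real number
$D$, put
\[
C_{K'}(x,D)=\bigl\{\alpha\in\mathcal{N}(K')\ \big|\
B_\alpha\subset B_{\alpha_0},\ \ \|f(x+u)\|_\alpha\leq q^{-i},\ \
\vol(\alpha)\geq q^{-D}\bigr\}.
\]
The first condition says that $\|u_l\|_\alpha\leq1$ for the standard coordinates
$u_1,\ldots,u_n$. So this set is closed and convex by (2.4).

\minor{Step 1: a large box over an extension} Choose $\theta\in\Kb$ with
$|\theta|^n=q^{-\kappa i}$, and consider
\[
v=\bigl(\theta u_1,\ldots,\theta u_n;\ \pi^{-i}\theta\,T_1(x;u),\ldots,
\pi^{-i}\theta^d\,T_d(x;u)\bigr)\in V(\Kb).
\]
For an invariant $I$ we have $I(v)=\theta^{n\omega}\pi^{-im}J(x)$, and thus
\[
|I(v)|=q^{\,i(m-\kappa\omega)}\,|J(x)|\leq1 .
\]
Indeed, for $m\leq\kappa\omega$ this holds because $J(x)\in R$, and for
$m>\kappa\omega$ it follows from Proposition 2.2 and $|f(x)|\leq q^{-i}$.

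By Lemma 2.3 there is an $h\in\SL_n(\Kb)$ with $\|v\circ h\|\leq q$. Put
$g=\pi\theta h$. All components of $v$ are forms of positive degree, so the
matrix $g$ and the forms $\pi^{-i}T_k(x;gu)$ have integral coefficients.
Moreover $|\det g|=q^{-\kappa i-n}$. Let $K'$ be a finite Galois extension of
$K$ containing the entries of $g$. Then the norm $u\mapsto\alpha_0(g^{-1}u)$
belongs to $C_{K'}(x,\kappa i+n)$.

\minor{Step 2: descent to $K$} The group $\mathrm{Gal}(K'/K)$ acts on
$\mathcal{N}(K')$ by isometries. It fixes $\alpha_0$, and it preserves
$C_{K'}(x,\kappa i+n)$ because $f$ and $x$ are defined over $K$. Hence the
element of this set closest to $\alpha_0$ is Galois invariant. Lemma 2.5 now
shows that
\[
C(x):=C_K\bigl(x,\ \kappa i+n+en(n-1)\bigr)
\]
is not empty.

\minor{Step 3: the partition} Let $\alpha_x$ be the element of $C(x)$ closest to
$\alpha_0$, and let
\[
L_x=\{u\in K^n\mid\alpha_x(u)<1\}
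\]
be its \textsl{open} unit ball. This is a lattice in $R^n$. By (\ref{eq:diag}),
its measure is at least $q^{-n}\vol(\alpha_x)\geq q^{-\kappa i-a}$. The span of
$L_x$ over the valuation ring of $\Kb$ lies in $B_{\alpha_x}$, which gives (b).
In particular $x+L_x\subset X_i$.

Let $x'\in x+L_x$. The set
$U=\{\alpha\in\mathcal{N}(K)\mid\alpha(x'-x)<1\}$ is an open neighbourhood of
$\alpha_x$. For $\alpha\in U$ we have $x+B_\alpha=x'+B_\alpha$, so that
\[
C(x)\cap U=C(x')\cap U .
\]
Thus the distance to $\alpha_0$, as a function on $C(x')$, has a local minimum
at $\alpha_x$. The function and the set are convex, so this minimum is global,
and $\alpha_{x'}=\alpha_x$. Therefore $x'+L_{x'}=x+L_x$.

It follows that two of the cosets $x+L_x$ are equal or disjoint. They are open
and cover the compact set $X_i$, so there are finitely many. $\qquad\Box$

\para{3.1.2} \textsl{Proof of Theorem B.} We have
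\[
S_i(\ell)=q^{ni}\int_{X_i}\Psi\bigl(\ell(x)/\pi^i\bigr)\,|dx| .
\]
The integral over a coset $x+L$ is either zero or a root of unity times the
measure of $L$. For the cosets of Theorem 3.1.1 this measure is $q^{-k}$ for an
integer $k\leq\kappa i+a$. $\qquad\Box$

\subsection{The slope is exact}

\noindent\textsl{Proof of Theorem C.} By Theorem B the lower limit is at least
$n-\kappa$. For the other inequality, let $j$ be as in the statement and write
$N=N_j$ and $\rho=\rho_j$. Choose a general point $x^0\in R^n$ of
$f_j^{-1}\{0\}$. It lies on no other component, so $f_j^{-1}\{0\}$ is defined
over $K$, and the coordinates $(y,z,w)$ of (2.1) can be chosen over $K$. Near
$x^0$ we have
\[
f=\varepsilon\cdot\bigl(y-\varphi(z,w)\bigr)^N,\qquad
\varphi(z,w)=z^{T}A(z,w)\,z,
\]
where $\varepsilon$ is a $K$-analytic unit and $A$ is a $K$-analytic symmetric
$\rho\times\rho$ matrix. The matrix $A(0)$ is invertible because the Gauss map
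has rank $\rho$ at $x^0$.

By the implicit function theorem, $A=H^{T}A(0)H$ for an analytic matrix $H$ with
$H(0)=1$. Hence $\varphi=Q(z')$, where $z'=Hz$ and $Q$ is a non-degenerate
quadratic form. Let $B$ be the set of points whose coordinates $y,z,w$ all lie
in $P^k$. We fix $k$ so large that $B\subset R^n$, that $\varphi$ takes values
in $P^k$, that $\ord\varepsilon$ has a constant value $c$ on $B$, and that
$(z,w)\mapsto(z',w)$ is a measure preserving bijection of $(P^k)^{n-1}$.

Let $h$ be a large integer, and put $i=2Nh+c$ and $\ell=\pi^{i-2h}y$. Then
$\ell\in R[x]$. This is clear if $N>1$, and if $N=1$ it holds because
$\varepsilon(x^0)y$ is the linear term of the Taylor expansion of $f$ at $x^0$.
The set $X_i\cap B$ is given by $y\equiv\varphi(z,w)$ modulo $P^{2h}$. So, for
a power $D$ of $q$ which does not depend on $h$,
\begin{eqnarray*}
\int_{X_i\cap B}\Psi\bigl(\ell(x)/\pi^i\bigr)\,|dx|
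& = & D\,q^{-2h}\int_{(P^k)^\rho}\Psi\bigl(Q(z')/\pi^{2h}\bigr)\,|dz'|\\
& = & D\,q^{-(\rho+2)h}\int_{(P^{k-h})^\rho}\Psi\bigl(Q(z')\bigr)\,|dz'| .
\end{eqnarray*}
For large $h$ the last integral is a non-zero Gauss integral which does not
depend on $h$ \cite{Weil}. Since $(\rho+2)h=\kappa(i-c)$, the left hand side has
valuation $-\kappa i+O(1)$.

The characteristic function of $B$ is a fixed linear combination, with
coefficients in $\mathbb{Q}(\mu_{p^\infty})$, of characters of $R^n$. So for
large $i$ the left hand side is $q^{-ni}$ times a linear combination of sums
$S_i(\ell')$ with these same coefficients. One of these sums therefore has
valuation at most $(n-\kappa)i+O(1)$. $\qquad\Box$

\section{Bounds for the smallest poles}

\subsection{The dual variety}

\noindent\textbf{(4.1.1) Lemma.} \textsl{Let $Z(t)=\sum c_it^i$ be a rational
function whose poles all satisfy an equation $t^N=q^\nu$. Suppose that, for some
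real numbers $\sigma$ and $b$, all $q^{\lfloor\sigma i+b\rfloor}c_i$ are
algebraic integers. Then $\nu/N\leq\sigma$ for every pole.}

\minor{Proof} Write $Z=A/B$ with coprime $A,B\in\overline{\mathbb{Q}}[t]$, and
embed $\overline{\mathbb{Q}}$ in $\mathbb{C}_p$. The series converges on the
$p$-adic disc $|t|_p<|q|_p^\sigma$. A zero of $B$ in this disc would be a zero
of $A=BZ$, so there is none. A pole with $t^N=q^\nu$ thus satisfies
$|q|_p^{\nu/N}\geq|q|_p^\sigma$. $\qquad\Box$

\para{4.1.2} \textsl{Proof of Theorem A.} The set $X$ is a finite disjoint union
of balls. Neither an affine change of coordinates nor multiplication of $f$ by a
constant changes $\kappa$. So we may assume that $X=R^n$ and that $f\in R[x]$ is
not zero modulo $P$.

Choose $c\geq1$ such that $\chi$ is trivial on $1+P^c$. The coefficient of $t^i$
in $Z_{f,\chi}$ is
\[
c_i=\int_{X_i\setminus X_{i+1}}\chi(\ac f(x))\,|dx| .
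\]
Divide each coset $x+L$ of Theorem 3.1.1 into cosets of $\pi^cL$. By (b), $f$ is
constant modulo $P^{i+c}$ on each of them. Each therefore contributes to $c_i$
either zero or a root of unity times its measure, and this measure is a power of
$q$ which is at least $q^{-\kappa i-a-nc}$. Now apply Lemma 4.1.1 with
$\sigma=\kappa$. $\qquad\Box$

\minor{Remark} If $f$ is defined over a number field, every pole of its
topological zeta function is a pole of $Z_{f,1}(s)$ for a suitable $K$
\cite{DL}. So these poles too are at least $-\kappa$.

\para{4.1.3} \textsl{Examples.} In the following cases $\rho$ is classical, and
the smallest real part $l$ of a pole is known from Igusa's calculations
\cite[Chapter 10]{Igusa}. Each time $l=-\kappa$.
\begin{center}
\begin{tabular}{lccc}
\hline
$f$ & $n$ & $\rho$ & $l$\\
\hline
split quadratic form, $n\geq3$ & $n$ & $n-2$ & $-n/2$\\
determinant of size $k$ & $k^2$ & $2k-2$ & $-k$\\
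Pfaffian of size $2k$ & $k(2k-1)$ & $4k-4$ & $-(2k-1)$\\
cubic invariant of $E_6$ & $27$ & $16$ & $-9$\\
\hline
\end{tabular}
\end{center}

\para{4.1.4} Let $Y$ be a geometrically irreducible projective variety over $K$
whose dual variety is a hypersurface, and let $\Delta_Y$ be a reduced equation
of that hypersurface. By the biduality theorem \cite[Chapter 1]{GKZ}, the number
$\rho$ of $\Delta_Y$ is $\dim Y$. Theorem A gives the following bound, which
does not depend on the embedding of $Y$.

\head{Corollary} \textsl{The zeta functions of $\Delta_Y$ have no pole with real
part less than $-1-\frac12\dim Y$.}

\vspace{0.2cm}\noindent For a Veronese variety we obtain the bound $-(k+1)/2$ for
the discriminant of forms of any degree $d\geq2$ in $k$ variables. For a Segre
variety we obtain $-1-(k_1+\cdots+k_r)/2$ for the hyperdeterminant of format
$(k_1+1)\times\cdots\times(k_r+1)$, a polynomial in $\prod(k_j+1)$ variables.

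\subsection{The rank of the Hessian}

\noindent\textbf{Theorem.} \textsl{Let $f\in K[x_1,\ldots,x_n]$ be non-constant,
and let $r$ be the rank of its Hessian matrix over $K(x)$.}

\textsl{(a) Suppose that $f\in R[x]$, and put $a'=(n+1)(en+2)$. Then, for all
$i\geq0$ and $\eta\in R$, the sum}
\[
\sum_{x\in(R/P^i)^n}\Psi\bigl(\eta f(x)/\pi^i\bigr)
\]
\textsl{is the product of $q^{\lceil(n-r/2)i-a'\rceil}$ and an algebraic
integer.}

\textsl{(b) The real part of a pole of $Z_{f,\chi}(s)$ is equal to $-1$ or is at
least $-r/2$.}

\minor{Proof} (a) Consider the polynomial $y-f(x)$ in $n+1$ variables. The
tangent hyperplane of its zero locus above $x$ is determined by $\nabla f(x)$
and $f(x)-x\cdot\nabla f(x)$. The differential of the second function is
$-x\cdot d(\nabla f)$, so the dual variety has dimension $r$ and
$\kappa=1+r/2$. Apply Theorem B with $\ell=\eta y$.

(b) The polynomial $f$ has finitely many critical values, and a ball which does
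not meet $f^{-1}\{0\}$ gives no poles. As in (4.1.2) we may therefore assume
that $X=R^n$, that $f\in R[x]$ and that $f$ vanishes at its critical points in
$R^n$. Put $E(z)=\int_{R^n}\Psi(zf(x))|dx|$.

By a theorem of Igusa \cite[(1.4.4) and (1.4.5)]{Denef}, for large $|z|$ the
function $E(z)$ is a finite linear combination of functions
$\chi'(\ac z)|z|^{s_0}(\log_q|z|)^k$, where $\chi'$ is a character and $s_0$ is
a pole of one of the zeta functions of $f$. Moreover, every pole $s_0$ with real
part different from $-1$ really occurs. Fix such a pole. By the linear
independence of characters, there is an $\eta\in R^\times$ for which the
rational function $\sum_iE(\eta\pi^{-i})t^i$ has a pole at $t=q^{-s_0}$. By (a),
Lemma 4.1.1 applies to this series with $\sigma=r/2$. $\qquad\Box$

\minor{Remark} Since $r\leq n$, part (b) contains the bound $-n/2$ of
\cite{Segers2} for polynomials in $n\geq2$ variables.

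\vspace{1cm}
\noindent{\Large\textbf{Appendix. Complete intersections}}
\vspace{0.5cm}

\noindent Let $F_1,\ldots,F_c\in R[x_1,\ldots,x_n]$ define a reduced subscheme
$Y$ of $\mathbb{A}^n_K$ of pure codimension $c$. Let $\rho$ be the largest
dimension of the image of the Gauss map of a component of $Y$ over $\Kb$. Let
$X_i\subset R^n$ now be the set on which all $F_j$ vanish modulo $P^i$, and let
$M_i$ be the number of its classes modulo $P^i$.

\head{Proposition} \textsl{There is an integer $b$, independent of $i$, such
that $M_i$ is an integer multiple of $q^{\lceil(\dim Y-\rho/2)i-b\rceil}$.}

\minor{Remark} The slope in Katz' theorem \cite{Katz} for $c$ arbitrary
equations is $(n-c+1)/2$. Ours is larger as soon as $\rho\leq\dim Y-2$.

\minor{Proof} Put $\kappa=c+\rho/2$. We take for $V$ the sum of
$W_1^{\oplus n}$ and of one copy of $W_1\oplus\cdots\oplus W_d$ for each $F_j$,
where $d$ is the largest degree. The vector $T(x)$ contains the Taylor forms of
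all $F_j$, and $m$ is the total degree of an invariant in these forms.

At a general point of a component of $Y$, the map $g_\tau$ of (2.2) has
determinant $\tau^{2c+\rho'}$ with $\rho'\leq\rho$, and (\ref{eq:ideal}) holds
for every $F_j$. Let $I$ be an invariant with
$k=\lceil m-\kappa\omega\rceil>0$. The proof of Proposition 2.2 shows that $J$
has multiplicity at least $k$ at the general points of $Y$. So $J$ lies in the
$k$-th symbolic power of the radical ideal $(F_1,\ldots,F_c)$ of $K[x]$. This is
the ordinary power, because the powers of an ideal generated by a regular
sequence have no embedded primes. Consequently there is a constant $C_I$ with
\[
|J(x)|\leq C_I\,q^{-i(m-\kappa\omega)}\qquad\mbox{for all $i$ and all }
x\in X_i .
\]
For $m\leq\kappa\omega$ this holds with $C_I=1$.

The ring $\mathbb{Z}[V]^{\SL_n}$ is generated by finitely many invariants
\cite[Theorem 2]{Seshadri}, and each of them has $\omega>0$. In Step 1 of
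(3.1.1) we take $|\theta|^n=q^{-\kappa i-b_0}$, where $q^{b_0}\geq\max(1,C_I)$
for all these generators. Then $|I(v)|\leq1$ for the generators, and hence for
all invariants. The rest of the proof of Theorem 3.1.1 is unchanged, with one
condition $\|F_j(x+u)\|_\alpha\leq q^{-i}$ for each $j$. It partitions $X_i$
into cosets of lattices of measure at least $q^{-\kappa i-b_0-a}$. Since
$n-\kappa=\dim Y-\rho/2$, the proposition follows. $\qquad\Box$

\end{document}
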